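\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\let\doendproof\endproof
\renewcommand{\endproof}{\hfill$\qed$\doendproof}
\newcommand{\SEG}{\textsc{Seg}}
\newcommand{\CONV}{\textsc{Conv}}
\newcommand{\STR}{\textsc{String}}
\newcommand{\CC}{\mathcal{C}}

\title{Local Certification of Intersection Graphs of Segments, Convex Sets, and Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
In this paper we study how many bits a network needs in order to verify that it is a geometric intersection graph. In a \emph{local certification} of a graph class, each vertex receives a certificate and inspects its neighborhood. Certificates that all vertices accept must exist exactly when the graph belongs to the class. The \emph{local complexity} of the class is the least certificate size for which this is possible on $n$-vertex graphs. It is always $O(n^2)$.

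We show that intersection graphs of convex sets in the plane have local complexity $\Theta(n^2)$, that segment intersection graphs have local complexity $\Theta(n\log n)$, and that string graphs have local complexity $\Omega(n)$. All bounds hold for every constant verification radius. This answers two questions of Defrain, Esperet, Lagoutte, Morin, and Raymond [MFCS'24]: whether segment and string graphs need certificates of polynomial size, and whether a hereditary class can need $\Omega(n^c)$ bits with $c>1$.
\end{abstract}

\section{Introduction}

We consider the following problem. The vertices of a connected graph $G$ are processors that want to know whether $G$ belongs to a class $\CC$. An untrusted prover gives each of them a certificate. Each vertex then looks at the part of $G$ within a constant distance $r$, including the certificates, and accepts or rejects. If $G\in\CC$, some choice of certificates must make every vertex accept. If $G\notin\CC$, every choice must make some vertex reject. The goal is to keep the certificates short.

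We study this problem for the intersection graphs of line segments (\SEG), of convex sets (\CONV), and of curves (\STR) in the plane. These classes are \emph{hereditary}, that is, closed under taking induced subgraphs, and $\SEG\subseteq\CONV\subseteq\STR$. Telling each vertex its own geometric object is not enough, since vertices that are far apart in $G$ cannot check that their objects are disjoint.

\smallskip
\noindent\textbf{Related Work.}
The model goes back to Korman, Kutten, and Peleg~\cite{kkp} and to G\"o\"os and Suomela~\cite{gs}. Every class can be certified with $O(n^2)$ bits by giving the whole graph to every vertex. This is optimal for some non-hereditary properties, such as having a non-trivial automorphism~\cite{gs}. In contrast, $O(\log n)$ bits suffice for planar graphs~\cite{planar} and for interval, chordal, circular-arc, trapezoid, and permutation graphs~\cite{jmrr}.

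The closest work is by Defrain \emph{et al.}~\cite{delmr}. They prove $\Omega(n)$ lower bounds for penny graphs, unit-distance graphs, unit-square graphs, and 1-planar graphs, and an $\Omega(n^{1-\delta})$ bound, for every $\delta>0$, for unit-disk graphs. Linear lower bounds are also known for excluding an induced path~\cite{bcfpz}. The arguments in~\cite{delmr} for intersection graphs rely on the objects having a fixed size. Among the problems raised there are whether segment graphs and string graphs have at least polynomial local complexity, and whether some hereditary class has local complexity $\Omega(n^c)$ with $c>1$.

Our proofs use several known ideas. The cut-and-paste argument of Lemma~\ref{le:splice} follows~\cite{gs,delmr}. Da Lozzo and Rutter~\cite{dr} record information by the cell of a cage in which a vertex lies, and renew walls in such a way that no vertex changes side. Enclosing cycles are used to control crossings of segments by Kratochv\'il and Matou\v{s}ek~\cite{km}, and of convex sets by Schaefer~\cite{sch}. Arithmetic by ruler constructions is due to von Staudt. Replacing an intersection point by points that surround it is a standard tool for order types~\cite{gps}. Polygons whose vertices slide on lines while their edges turn about fixed points occur in the nested polygon problem~\cite{abosy}.

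\smallskip
\noindent\textbf{Our Contributions.}
For every fixed radius $r\ge 1$, we prove the following.
\begin{enumerate}
\item \STR{} has local complexity $\Omega(n)$.
\item \SEG{} has local complexity $\Theta(n\log n)$. The lower bound holds for every class between \SEG{} and \CONV.
\item \CONV{} has local complexity $\Theta(n^2)$.
\end{enumerate}
The first two results settle the first problem above. The third settles the second problem with the largest possible exponent. For intersection graphs of convex sets, no scheme improves by more than a constant factor on giving the whole graph to every vertex. The reason is that $O(m)$ convex sets can force a lower bound on a real number with $\Omega(m^2)$ bits of precision, while a constant number of segments can carry this number over any constant distance.

The second and third results are tight. We do not know whether the first one is.

\section{Preliminaries}\label{se:prel}

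A \emph{representation} of a graph assigns a non-empty subset of the plane to each vertex, so that two vertices are adjacent if and only if their sets meet. We use the same name for a vertex and its set. In a \emph{convex representation} all sets are convex. We may assume that they are compact, possibly degenerate, polygons: pick a point in each set and in each non-empty pairwise intersection, and shrink each set to the convex hull of its points. In a \emph{string representation} all sets are connected finite unions of segments. It is well known that this defines \STR.

We define graphs by drawing them, and we call the defining drawing the \emph{model}. Logarithms are binary.

The vertices of an $n$-vertex input graph carry distinct identifiers of $O(\log n)$ bits. In a \emph{scheme of radius $r$}, the decision of a vertex $v$ depends only on the subgraph induced by the vertices within distance $r$ of $v$, with their identifiers and certificates. The scheme must be correct on all connected graphs. Its \emph{size} is the maximum length of a certificate that it uses on $n$-vertex members of the class.

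Our upper bounds come from the following result~\cite[Theorem~3.1]{delmr}: a class with at most $g(n)$ connected unlabeled graphs on $n$ vertices has a scheme of radius~$1$ and size $\log g(n)+O(\log n)$. We always have $g(n)\le 2^{n^2}$, and for \SEG{} we have $g(n)=2^{O(n\log n)}$~\cite{ps}.

For the lower bounds, let $G_1,\dots,G_N$ be graphs on one vertex set, which is partitioned into $A$, $M$, and $B$. If $G_i[M]=G_j[M]$, the \emph{splice} $G_{ij}$ is the union of $G_i[A\cup M]$ and $G_j[M\cup B]$.

\begin{lemma}\label{le:splice}
Let $G_1,\dots,G_N\in\CC$ be connected, and assume the following.
\begin{enumerate}
\item[(i)] There is a real function $\pi$ on the vertices with $|\pi(u)-\pi(v)|\le 1$ for every edge $uv$ of every $G_i$, and with $\min\pi(B)-\max\pi(A)>2r$.
\item[(ii)] There are at most $\kappa$ different graphs $G_i[M]$.
\item[(iii)] If $i\ne j$ and $G_i[M]=G_j[M]$, then one of $G_{ij}$ and $G_{ji}$ is connected and not in $\CC$.
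\end{enumerate}
Then every scheme of radius $r$ for $\CC$ uses a certificate of at least $\log(N/\kappa)/|M|-1$ bits on one of the $G_i$.
\end{lemma}

\begin{proof}
Fix the identifiers, and fix accepted certificates of length at most $s$ for each $G_i$. If $N>\kappa\,2^{(s+1)|M|}$, then two graphs $G_i$ and $G_j$ agree on $M$, certificates included. Say that $G_{ij}$ is connected and not in $\CC$. Give it the certificates of $G_i$ on $A\cup M$ and those of $G_j$ on $B$.

If $\pi(v)<\min\pi(B)-r$, then $v$ sees no vertex of $B$ in $G_i$ or in $G_{ij}$, so it has the same view in both. Otherwise $\pi(v)>\max\pi(A)+r$, and $v$ has the same view in $G_j$ and $G_{ij}$. Hence all vertices accept $G_{ij}$, a contradiction.
\end{proof}

We can enlarge $A$ and $B$ by adding copies of their sets to a model. This preserves connectivity, and a splice outside \CONV{} or \STR{} remains outside. Hence it suffices to bound $|A|$ and $|B|$ from above.

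A \emph{ring} is an induced cycle $z_1,\dots,z_k$ with $k\ge4$. Some of its vertices are designated as \emph{ports}, with at least three other vertices between any two ports. In every representation, the ring contains a simple closed curve $\gamma=\gamma_1\cdots\gamma_k$ with $\gamma_i\subseteq z_i$. Indeed, take a simple path in $z_1$ from $z_k$ to $z_2$ that meets these sets only at its ends. Continue by a simple path in $z_2$ until $z_3$ is first reached, and so on, and close the curve in $z_k$.

Since $z_i\cap\gamma\subseteq\gamma_{i-1}\cup\gamma_i\cup\gamma_{i+1}$, the ports meet $\gamma$ within pairwise disjoint arcs, which have the same cyclic order as the ports. Let $D$ be one of the two sides of $\gamma$ on the sphere. A \emph{chord} of $D$ is a simple path with its ends on $\gamma$ and its interior in $D$. A chord cuts $D$ into two parts, and two chords with alternating ends must meet.

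\section{String Graphs}\label{se:string}

In this section we pass $m^2$ bits through a sequence of layers with $O(m)$ strings each. Each bit says on which side of one string another string lies. The layers are drawn so that their intersection graph does not reveal the bits.

\begin{theorem}\label{th:string}
For every fixed $r$, every scheme of radius $r$ for \STR{} has size $\Omega(n)$.
\end{theorem}

\begin{proof}
Call a matrix $\alpha\in\{0,1\}^{m\times m}$ \emph{rich} if, for all $i\ne i'$, the pairs $(\alpha_{ij},\alpha_{i'j})$ take all four values as $j$ varies. The fraction of matrices that are not rich is at most $2m^2(3/4)^m$. So for large $m$ there are at least $2^{m^2-1}$ rich matrices.

Let $\ell=8r+1$ and $H=m+7$. For a rich $\alpha$, let $f_i$ be the function with $f_i(j+3)=\alpha_{ij}$ for $1\le j\le m$ that equals $1/2$ at all other integers and is linear between consecutive integers. We define a graph $G_\alpha$ by its model. The set $M$ consists of the following strings, where $1\le i,j\le m$.
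\begin{itemize}
\item For $-2\le t\le\ell+2$, the \emph{link} $P_j^t=[10t-6,10t+6]\times\{j+3\}$.
\item For $-1\le t\le \ell+1$, the five pieces obtained by cutting the \emph{wall} $W^t=\{10t\}\times[0,H]$ at heights $1$, $2$, $H-2$, and $H-1$. The middle piece is the \emph{body}, and its two neighbors are the \emph{anchors}.
\item For $0\le t\le\ell$, the \emph{fork} $h_i^t$, whose three \emph{teeth} are the curves
\[
x=10t-18+3f_i(y),\quad x=10t-7+14f_i(y),\quad x=10t+15+3f_i(y).
\]
For even $t$, the teeth span $3/2\le y\le H+1$ and are joined by a horizontal segment at the top. For odd $t$, they span $-1\le y\le H-3/2$ and are joined at the bottom.
\item A ring, obtained by cutting the boundary of $[-30,10\ell+30]\times[0,H]$ into $O(\ell)$ pieces of width at most $10$. Each point where a wall or a tooth meets this boundary is interior to a port of its own.
\end{itemize}
The sets $A$ and $B$ consist, respectively, of the curves
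\[
A_i\colon\ x=-10+10f_i(y)\qquad\text{and}\qquad B_i\colon\ x=10\ell+10f_i(y),
\]
for $3\le y\le H-3$. The graph $G_\alpha$ is connected and has $O(m)$ vertices.

Every string stays within horizontal distance $20$ of an abscissa that does not depend on $\alpha$, where we use $0$ for $A$ and $10\ell$ for $B$. Dividing these abscissae by $40$ gives condition (i) of Lemma~\ref{le:splice}.

We next show that $G_\alpha[M]$ does not depend on $\alpha$. Only the teeth move, and only within the strip $3\le y\le H-3$. At height $j+3$, the teeth of $h_i^t$ have offsets $-18,-7,15$ or $-15,7,18$ from $10t$. In both cases they meet exactly the links $P_j^{t\pm1}$ and $P_j^{t\pm2}$. The only wall met by $h_i^t$ is $W^t$, and its body is always met.

Within the strip, a tooth of $h_i^t$ meets a tooth of $h_{i'}^{t'}$ if and only if a certain affine function vanishes on the curve $y\mapsto(f_i(y),f_{i'}(y))$. As the curve is connected, this depends only on its convex hull. By richness, the hull is the unit square if $i\ne i'$, and its diagonal if $i=i'$. So (ii) holds with $\kappa=1$.

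We will use three further facts about the model. The forks $h_i^t$ and $h_i^{t+1}$ are disjoint, because for $0\le f\le1$ we have
\[
-18+3f<-8+3f<-7+14f<3+14f<15+3f<25+3f.
\]
The curve $A_i$ runs strictly between the first two teeth of $h_i^0$ and meets the body of $W^{-1}$. The curve $B_i$ runs strictly between the last two teeth of $h_i^\ell$ and meets the body of $W^{\ell+1}$.

Now let $\alpha\neq\beta$ be rich. By symmetry, assume that $\alpha_{ij}=1$ and $\beta_{ij}=0$. The splice $G_{\alpha\beta}$ is connected and has the edges $A_iP_j^0$ and $B_iP_j^\ell$. Suppose that it has a string representation, and let $\gamma$ be the curve of the ring. The links, bodies, anchors, $A_i$, and $B_i$ form a connected set that misses the ring, so they lie in one side $D$ of $\gamma$. Each wall $W^t$, together with its two ports, contains a chord $\omega^t$ of $D$ that joins these ports and meets the body.

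Fix $0\le t\le\ell$. Take a point common to $h_i^t$ and the anchor in which its middle tooth ends in the model. From this point we follow two paths, each until it first reaches $\gamma$. The first runs through this anchor, the adjacent end piece of $W^t$, and its port. The second runs through $h_i^t$ and the opposite port of $W^t$.

Both paths avoid $\omega^{t-1}$ and $\omega^{t+1}$. The first ends between these two chords, so both lie between them. The second ends in one of the three ports adjacent to $h_i^t$, and only the middle one of these lies between the two chords. Hence the two paths contain a chord $\mu^t$ that joins the ports of $W^t$. It lies in the union of $h_i^t$, these two ports, and the pieces of $W^t$ other than the body. In particular, $\mu^t$ misses both $\mu^{t+1}$ and $P_j^t$.

Call the side of $\mu^t$ that contains the ports of $W^{-1}$ its \emph{left} side. By the order of the ports, the left side of $\mu^t$ is contained in that of $\mu^{t+1}$. The union of $\omega^{-1}$, the body of $W^{-1}$, $A_i$, and $P_j^0$ is connected and misses $\mu^0$. So $P_j^0$ is left of $\mu^0$.

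If $P_j^t$ is left of $\mu^t$ and $t<\ell$, then $P_j^{t+1}$ has a point left of $\mu^{t+1}$, because it meets $P_j^t$. As it misses $\mu^{t+1}$, it lies entirely on that side. By induction, $P_j^\ell$ is left of $\mu^\ell$. But the union of $P_j^\ell$, $B_i$, the body of $W^{\ell+1}$, and $\omega^{\ell+1}$ is connected, misses $\mu^\ell$, and has points on its right. This contradiction proves (iii).

Lemma~\ref{le:splice} now gives size at least $(m^2-1)/|M|-1=\Omega(m)=\Omega(n)$.
\end{proof}

\section{Intersection Graphs of Segments and of Convex Sets}\label{se:convex}

In this section the two ends of the graph compare real numbers. We first build gadgets of segments that force two convex hulls to be disjoint (Section~\ref{se:sep}). With them we simulate ruler constructions (Section~\ref{se:ruler}). This reduces our task to forcing a precise lower bound on a number, which we do with segments in Section~\ref{se:seg} and with convex sets in Section~\ref{se:conv}.

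Each gadget is analyzed using only the subgraph induced by its own sets and by the sets on which it acts. Different gadgets may therefore cross freely in the model.

\subsection{Cages and Separators}\label{se:sep}

Let $T$ be a triangle, and let $T^+$ be a slightly enlarged homothetic copy with $T$ in its interior. The \emph{cage} of $T$ consists of the following segments.
\begin{itemize}
\item The \emph{center} $s$ is a short segment in the interior of $T$.
\item For $i=1,2,3$, extend the $i$-th side of $T$ in both directions up to $\partial T^+$. Cut the result, at two points outside $T$, into a \emph{bar} $b_i$ and two \emph{connectors}.
\item For $i=1,2,3$, draw a segment from $s$ through the midpoint of the $i$-th side up to $\partial T^+$. Cut it, at a point outside $T$, into a \emph{leg} $t_i$ and a connector.
\item Cut $\partial T^+$ into a ring of $36$ segments, so that each of the nine connectors ends in the interior of a port of its own.
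\end{itemize}
The connectors are pairwise disjoint. Each of them meets only its port and its own bar or leg. The only bar met by $t_i$ is $b_i$.

\begin{lemma}\label{le:cage}
In every convex representation of a cage there is a triangle $\Delta$ with $\partial\Delta\subseteq b_1\cup b_2\cup b_3$ that contains the center in its interior and misses the ring.
\end{lemma}

\begin{proof}
The center, legs, and bars form a connected set that misses the ring. So they lie in one side $D$ of the curve $\gamma$ of the ring. Let $\sigma_i$ be a shortest segment in $b_i$ that joins the two connectors of $b_i$. It meets them only at its ends. Extend it through these connectors and their ports to a chord $\beta_i$ of $D$.

The ends of any two of these chords alternate, so the chords meet. By the adjacencies of the cage, $\beta_i$ and $\beta_j$ can meet only at points interior to both $\sigma_i$ and $\sigma_j$. Thus they cross exactly once. The three chords therefore cut $D$ into six faces incident with the six arcs of $\gamma$ between their ends and, unless they are concurrent, a seventh face. The seventh face is bounded by the sides of a triangle $\Delta$, which lie on $\sigma_1,\sigma_2,\sigma_3$.

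Call the side of $\beta_j$ that contains the ports of the two legs $t_i$ with $i\ne j$ \emph{positive}. Such a leg, with its connector and port, joins $s$ to $\gamma$ and avoids $\beta_j$. So $s$ is on the positive side of all three chords. None of the six arcs has this property. Indeed, this depends only on the cyclic order of the ports, and in the model the three positive sides intersect in $T$. Hence the seventh face exists and contains $s$.

Finally, an end of $\sigma_1$ lies on the extension of a side of $\Delta$ beyond a corner, and thus outside $\Delta$. It is joined to $\gamma$ along $\beta_1$ without meeting $\partial\Delta$. So the ring lies outside $\Delta$, and the seventh face is the interior of $\Delta$.
\end{proof}

The segments whose positions we want to control are called \emph{markers}. For a set $U$ of markers, let $[U]$ be the convex hull of their union.

Let $U$ and $W$ be sets of $O(1)$ markers with $[U]\cap[W]=\emptyset$ in the model. To \emph{separate} $U$ from $W$, choose disjoint triangles $T$ and $T'$ with $[U]$ and $[W]$ in their interiors, and add their cages, keeping the enlarged triangles disjoint. Add a shortest segment between the two rings. Join each marker of $U$ or $W$ to the center of its cage by a segment in the interior of its triangle. The resulting \emph{separator} is connected and has $O(1)$ segments. If the markers lie in a disk of radius $\rho$, it can be drawn within distance $O(\rho)$ of that disk, and we always do so.

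\begin{lemma}\label{le:sep}
In every convex representation of a separator and its markers, we have $[U]\cap[W]=\emptyset$. Moreover, a convex set that meets a marker of $W$ and misses the bars of the cage of $T$ is disjoint from $[U]$.
\end{lemma}

\begin{proof}
Let $\Delta$ and $\Delta'$ be the triangles given by Lemma~\ref{le:cage}. A marker of $U$, its joining segment, and the center form a connected set that misses $\partial\Delta$. Hence $[U]\subseteq\Delta$, and likewise $[W]\subseteq\Delta'$.

The first ring, the segment between the rings, and the second cage also form a connected set that misses $\partial\Delta$. This set lies outside $\Delta$ and contains $\partial\Delta'$. By symmetry, $\partial\Delta$ lies outside $\Delta'$. Hence $\Delta\cap\Delta'=\emptyset$. A set as in the last claim has a point in $\Delta'$ and misses $\partial\Delta$, so it misses $\Delta$.
\end{proof}

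Four points, no three of them collinear, have a unique affine dependence up to scaling, and all its coefficients are non-zero. The signs of the coefficients define the \emph{Radon partition}. Among the seven partitions of the points into two non-empty parts, it is the only one whose parts have intersecting convex hulls. It determines whether one point is inside the triangle of the others. It also determines whether two of the points are on the same side of the line through the other two, which holds exactly when their coefficients have opposite signs.

Four sets $U_1,\dots,U_4$ of markers are \emph{generic} if no choice of points $u_i\in[U_i]$ has three collinear points. By continuity, all choices then have the same Radon partition. For each of the other six partitions, the unions of the two parts thus have disjoint convex hulls. To \emph{lock} four sets that are generic in the model, we add a separator for each of these six partitions.

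\begin{lemma}\label{le:lock}
Four locked sets are generic in every convex representation, and they have the same Radon partition as in the model.
\end{lemma}

\begin{proof}
Choose points $u_i\in[U_i]$. By Lemma~\ref{le:sep}, only the Radon partition of the model can have parts with intersecting hulls. If three of the points were collinear, they would have an affine dependence. Adding the fourth point to either sign class would give two partitions with intersecting hulls, which is impossible.
\end{proof}

\subsection{Ruler Constructions}\label{se:ruler}

A \emph{program} is a sequence of named points. Each point is either \emph{free} or \emph{derived}. A derived point is defined by a step $e=ab\cap cd$, where $a,b,c,d$ are earlier points. A \emph{run} assigns positions in the plane to the points so that, in every step, $a\ne b$, $c\neq d$, and the lines $ab$ and $cd$ meet exactly in $e$.

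\begin{lemma}\label{le:program}
Consider a run of a program with $k$ points, and let $\varepsilon>0$. There is a model with $O(k)$ segments that contains, for each point $p$, a set $C(p)$ of at most four markers within distance $\varepsilon$ of $p$, with the following property. In every convex representation, every choice of $\hat p\in[C(p)]$ for the free points extends to a run in which $\hat p\in[C(p)]$ for all points $p$.
\end{lemma}

\begin{proof}
We process the points from last to first. When we reach a point, finitely many conditions have been imposed on its markers, and all of them hold if the markers are close enough to the point. A free point gets one short marker.

For a derived point $e=ab\cap cd$, choose points close to $e$ in the four open quadrants of the two lines. Choose them so that no line through two of them contains $a$, $b$, $c$, or $d$. Let $C(e)$ consist of short markers $e_1,\dots,e_4$ at these points. For $j=2,3,4$, lock the quadruples
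\[
C(a),\,C(b),\,\{e_1\},\,\{e_j\}\qquad\text{and}\qquad C(c),\,C(d),\,\{e_1\},\,\{e_j\}.
\]
They are generic if the $e_j$ are short enough and the markers of $a,b,c,d$, which are chosen later, are close enough to their points. The separators are drawn once all markers are fixed.

Now take a convex representation, and suppose that $\hat a,\hat b,\hat c,\hat d$ lie in the hulls of their markers. Pick a point in each $e_j$. By Lemma~\ref{le:lock}, we have $\hat a\ne\hat b$ and $\hat c\ne\hat d$, and the four picked points realize all four combinations of open sides of $\hat a\hat b$ and $\hat c\hat d$. So these lines cross in one point $\hat e$, and $\hat e$ lies in the convex hull of the picked points. The claim follows by induction.
\end{proof}

We call $C(p)$ the \emph{cloud} of $p$, and we call a run $p\mapsto\hat p$ as in the lemma a \emph{realized run}.

Suppose that, in the model, an additional marker $L$ lies in the interior of a triangle $abc$ of program points. To \emph{confine} $L$ to this triangle, we lock $\{L\},C(a),C(b),C(c)$, which is possible for small $\varepsilon$. In every convex representation, $L$ then lies in the interior of $\hat a\hat b\hat c$. A program point is confined in the same way, using its cloud. Throughout, additional markers are chosen first and $\varepsilon$ is chosen afterwards.

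A \emph{frame} consists of four points $O,X,Y,I$ with $I$ in the interior of the triangle $OXY$. There is a unique projective map that sends $O$ to $(0,0)$, $I$ to $(1,1)$, and $X$ and $Y$ to the horizontal and vertical points at infinity. It defines the \emph{frame coordinates}. It maps the triangle without its side $XY$ onto $[0,\infty)^2$, and it preserves segments there, and hence convexity. In a realized run we always use the coordinates of the realized frame.

A number $a\ge0$ is stored as the point with frame coordinates $(a,0)$. Horizontal and vertical lines are the lines through $X$ and $Y$. Using them and the diagonal $OI$, we can pass in $O(1)$ steps from numbers $a,b$ to the point $(a,b)$, and back. Let $Z=OI\cap XY$. Then the following hold.
\begin{itemize}
\item The line through $(0,a)$ and $Z$ contains $(b,a+b)$ and, for $b\geq a$, the point $(b-a,b)$.
\item The line through $O$ and $(1,a)$ contains $(b,ab)$.
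\item For $a>0$, the line through $O$ and $(a,b)$ contains $(1,b/a)$.
\end{itemize}
So each sum, non-negative difference, product, and quotient costs $O(1)$ steps, all within the closed triangle $OXY$. These steps compute the same operations in every realized run. In particular, points computed from constants keep their frame coordinates.

A \emph{free number} is the first coordinate of a free point that is confined to the triangle with frame coordinates $(0,0),(1,0),(0,1)$. In the model it can have any value in $(0,1)$. Its realized value also lies in $(0,1)$.

Consider a frame of bounded diameter that stores an input number, with value $a\in(0,1)$ in the model. A \emph{$\delta$-test for $a$} is a family of convex sets that can be added to the model whenever the five clouds of the frame and the input are close enough to their points. It must have two properties.
\begin{enumerate}
\item[(T1)] Its sets lie within an absolute constant distance of the frame, and each of them is connected to one of the five clouds through sets of the test.
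\item[(T2)] Take any convex representation of the test and the five clouds. If points in the hulls of these clouds form a frame and an input $\hat a\in(0,1)$, then $\hat a>a-\delta$.
\end{enumerate}

\begin{lemma}\label{le:tests}
For every $r$ there is a constant $c$ with the following property. Suppose that every $a\in(0,1)$ has a $\delta$-test with at most $k$ sets. Then, for $n\ge 2k+c$, every scheme of radius $r$ for \CONV{} has size at least $\log(1/\delta)/c-c$. If the tests consist of segments, the same holds for every class $\CC$ with $\SEG\subseteq\CC\subseteq\CONV$.
\end{lemma}

\begin{proof}
We first describe a \emph{corridor} program, in the ordinary coordinates of the model. Its length $\ell$ will depend only on $r$. Start with the free points $P=(0,-1)$, $Q=(2,-1)$, $R=(0,0)$, and $S=(1,0)$, and lock their clouds. Derive $(0,1)=PR\cap QS$ and $(2/3,-1/3)=PS\cap QR$. The line through these two points meets $PQ$ in $(1,-1)$ and $RS$ in $(1/2,0)$. The line through $P$ and $(1/2,0)$ meets the line through $(1,-1)$ and $S$ in $(1,1)$.

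We now have columns $0$ and $1$ of the grid $\mathbb{Z}\times\{-1,0,1\}$. Given columns $i$ and $i+1$, we obtain $(i+2,\pm1)$ by intersecting its row with the line through $(i,\mp1)$ and $(i+1,0)$. The line through these two new points gives $(i+2,0)$. We continue up to column $2\ell+2$.

For $0\le t\le\ell$, let $F_t$ be the frame
\[
O_t=(2t,1),\quad X_t=(2t+2,1),\quad Y_t=(2t+1,-1),\quad I_t=(2t+1,0),
\]
and confine $I_t$ to $O_tX_tY_t$. Create a free number with model value $a$ in $F_0$. To copy it from $F_t$ to $F_{t+1}$, project its point from $(2t+1,0)$ to the bottom row, and then from $(2t+2,0)$ back to the top row. This translates the point by $(2,0)$. Finally, compute $1-a$ in $F_\ell$.

In a realized run, no three of the first four points are collinear. So a projective map takes their model positions to their realized positions, and it then does the same for all grid points. The copying steps therefore still preserve the stored number. If $F_0$ stores $\hat a\in(0,1)$, then $F_\ell$ computes $1-\hat a$.

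Let $M$ be the set of segments that simulate the corridor, including its locks and confinements. Let $A$ be a $\delta$-test for $a$ in $F_0$, and let $B$ be a $\delta$-test for $1-a$ in $F_\ell$. Let $G_a$ be the intersection graph. The number of segments in each gadget of the corridor does not depend on $a$. After padding $A$ and $B$, all graphs $G_a$ have the same $n$ vertices, and each cloud of the corridor consists of the same vertices in all of them.

Every cloud after the first four is attached to an earlier cloud by a separator. So $G_a[M]$ is connected, and by (T1) so are $G_a$ and all splices.

There is an absolute constant $\rho$ such that each set lies within distance $\rho$ of a point $(2t,0)$, where $t$ does not depend on $a$. Here $t=0$ on $A$ and $t=\ell$ on $B$. With $\pi=t/\rho$ and $\ell>2r\rho$, condition (i) of Lemma~\ref{le:splice} holds. Both $|M|$ and $\kappa=2^{|M|^2}$ depend only on $r$.

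Let $a$ range over the multiples of $2\delta$ in $(0,1)$. Take two such values $a>a'$ with $G_a[M]=G_{a'}[M]$, and suppose that the splice $G_{aa'}$ has a convex representation. Choose a realized run of the corridor. Property (T2), applied to both tests, gives
\[
\hat a>a-\delta\qquad\text{and}\qquad 1-\hat a>1-a'-\delta .
\]
Hence $a-a'<2\delta$, a contradiction. So $G_{aa'}\notin\CONV$.

On the other hand, $G_a\in\CONV$, and $G_a\in\SEG$ if the tests consist of segments. Lemma~\ref{le:splice} with $N\ge 1/(2\delta)-1$ proves the claim.
\end{proof}

\subsection{Segments}\label{se:seg}

With segments, each arithmetic operation can select one of $m$ digits.

\begin{lemma}\label{le:segtest}
For $m\ge2$, every $a\in(0,1)$ has an $m^{-m}$-test that consists of $O(m)$ segments.
\end{lemma}

\begin{proof}
Let $b=\sum_{i=1}^m d_im^{-i}$, with digits $0\le d_i<m$, be the largest multiple of $m^{-m}$ that is smaller than $a$. Compute the numbers $0,1,\dots,m$. Then compute $b$ by starting with $u=0$ and setting $u\leftarrow(u+d_i)/m$ for $i=m,\dots,1$. This takes $O(m)$ steps, which we simulate by Lemma~\ref{le:program}.

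Separate $C(O)\cup C((b,0))$ from the cloud of the input. In a realized run, $(\hat a,0)$ is then not on the segment from $(0,0)$ to $(b,0)$. As $\hat a>0$, we get $\hat a>b\ge a-m^{-m}$. Property (T1) holds by construction.
\end{proof}

Apply Lemma~\ref{le:tests} with $m=\Theta(n)$. Together with the upper bound from Section~\ref{se:prel}, this gives the following.

\begin{theorem}\label{th:seg}
For every fixed radius, every class $\CC$ with $\SEG\subseteq\CC\subseteq\CONV$ has local complexity $\Omega(n\log n)$. The local complexity of \SEG{} is $\Theta(n\log n)$.
\end{theorem}

\subsection{Convex Sets}\label{se:conv}

We now let a single convex set perform $m$ operations. The set must reach below $m+1$ tangents of a parabola, and between consecutive tangents it must avoid one of two given points. Each choice of a point imposes a linear inequality between consecutive contacts. The tangents and the points are shared by $m$ such sets, so $O(m)$ sets perform $m^2$ operations.

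All coordinates in this section are frame coordinates. For an integer $j\ge1$, for $1\le z\le\infty$, and for $\lambda\in\{1/3,2/5\}$, let
\begin{gather*}
v_j(z)=\Bigl(j-\frac1{2z},\ j^2-\frac jz\Bigr),\qquad
p_j(\lambda)=\bigl(j+\lambda,\ j^2+\lambda(2j+1)\bigr),\\
f_\lambda(z)=\frac{\lambda z+1}{1-\lambda}.
\end{gather*}
The point $v_j(z)$ lies on the tangent to $y=x^2$ at $x=j$. Its abscissa increases from $j-1/2$ to $j$ as $z$ increases. We call $p_j(\lambda)$ a \emph{pivot}. Its abscissa lies strictly between those of $v_j(z)$ and $v_{j+1}(z')$ for all $z$ and $z'$.

\begin{lemma}\label{le:pivot}
For $1<z,z'<\infty$, the pivot $p_j(\lambda)$ lies strictly below the segment from $v_j(z)$ to $v_{j+1}(z')$ if and only if $z'>f_\lambda(z)$.
\end{lemma}

\begin{proof}
Measure heights vertically from the line through $(j,j^2)$ and $(j+1,(j+1)^2)$. The points $v_j(z)$, $p_j(\lambda)$, and $v_{j+1}(z')$ have heights $1/(2z)$, $0$, and $-1/(2z')$. So the height of the segment at $x=j+\lambda$ has the sign of
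\[
\Bigl(1-\lambda-\frac1{2z'}\Bigr)\frac1{2z}-\Bigl(\lambda+\frac1{2z}\Bigr)\frac1{2z'}
=\frac{(1-\lambda)z'-\lambda z-1}{2zz'} .
\]
This is positive exactly when $z'>f_\lambda(z)$.
\end{proof}

For $1\le z<z'\le\infty$, let $T_j(z,z')$ be the triangle spanned by $v_j(z)$, $v_j(z')$, and the vertical projection of $v_j(z')$ to the $x$-axis. Every interior point of this triangle lies vertically below $v_j(\zeta)$ for a unique $\zeta\in(z,z')$. We call $\zeta$ the \emph{level} of the point.

\begin{lemma}\label{le:convtest}
For $m\ge2$ and $\delta=(2/3)^{m^2}$, every $a\in(0,1)$ has a $\delta$-test that consists of $O(m)$ segments and $m$ convex polygons.
\end{lemma}

\begin{proof}
We first encode $a$ by $m^2$ choices of pivots. The increasing maps
\[
f_{1/3}(z)=\frac{z+3}{2}\qquad\text{and}\qquad f_{2/5}(z)=\frac{2z+5}{3}
\]
send $(3,5]$ onto $(3,4]$ and $(11/3,5]$. These two intervals cover $(3,5]$. So, starting from $3+2a$, we can take a preimage in $(3,5]$ under one of the maps $m^2$ times in a row. This gives values $\lambda_{ij}$, for $1\le i,j\le m$, such that the map $\Phi$ obtained by applying the $f_{\lambda_{ij}}$ in lexicographic order of $(i,j)$ satisfies
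\begin{equation}\label{eq:phi}
\Phi(3)<3+2a\le\Phi(5)\le\Phi(3)+2\delta .
\end{equation}
The last inequality holds because both maps have slope at most $2/3$.

Set $z_0=3$ and $z_m=3+2a$. The orbit of $3$ under this sequence of maps stays in $[3,5]$ and ends strictly below $z_m$. By adding a sufficiently small positive amount at every step, we obtain numbers $z_1,\dots,z_{m-1}$ and $z_{i,j}$ in $(2,6)$ with
\begin{equation}\label{eq:chain}
z_{i-1}<z_{i,1},\qquad f_{\lambda_{ij}}(z_{i,j})<z_{i,j+1},\qquad z_{i,m+1}<z_i
\end{equation}
for all $1\le i,j\le m$.

The program of the test computes $z_0$ as a constant and $z_m$ from the input. For $0<i<m$ it computes $z_i=2+4u_i$ from a new free number $u_i$. It also computes the $2m$ pivots $p_j(\lambda)$ with $1\le j\le m$, and the corners of the triangles listed below. This takes $O(m)$ steps, which we simulate by Lemma~\ref{le:program}.

Let $\eta>0$ be small, let $w_{i,j}=v_j(z_{i,j})-(0,\eta)$, and let $H=(m+2)^2$. We add the following $O(m)$ markers.
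\begin{itemize}
\item For $2\le j\le m$, the segment $L_j$ from $v_j(2)-(0,\eta)$ to $v_j(6)-(0,\eta)$, confined to $T_j(1,\infty)$. It contains $w_{i,j}$ for every $i$.
\item For $1\le i\le m$, a short segment $S_i$ through $w_{i,1}$, confined to $T_1(z_{i-1},\infty)$.
\item For $1\le i\le m$, a short segment $E_i$ through $w_{i,m+1}$, confined to $T_{m+1}(1,z_i)$.
\item A short segment $Q^-$ confined to the triangle $(0,H)$, $(1/2,H)$, $(0,H+1)$.
\item A short segment $Q^+$ confined to the triangle $(m+1,H)$, $(m+2,H)$, $(m+1,H+1)$.
\end{itemize}
For $1\le i\le m$, let $K_i$ be the convex hull of $Q^-$, $Q^+$, and $w_{i,1},\dots,w_{i,m+1}$.

We claim that, for small $\eta$, the polygon $K_i$ misses $p_j(\lambda_{ij})$ for every $j$. It suffices to check this for $\eta=0$. The points $w_{i,1},\dots,w_{i,m+1}$ then lie, in this order, on the upper envelope of the $m+1$ tangents, which is the graph of a convex function. The markers $Q^-$ and $Q^+$ lie above this graph, to the left and to the right of all these points. Hence $K_i$ lies on or above the line through $w_{i,j}$ and $w_{i,j+1}$. The pivot lies strictly below this line by~\eqref{eq:chain} and Lemma~\ref{le:pivot}.

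Finally, for each pivot $p$, separate $C(p)$ from $\{Q^-\}$. Draw the cage around $p$ so small that it misses every $K_i$ that does not contain $p$. This is possible because the clouds are chosen after the polygons. Only $2m$ separators are added in this step, so the test has the claimed size. All markers and polygons lie in the triangle of the frame or arbitrarily close to it. Every additional marker and every new free point is confined, and every $K_i$ meets $Q^-$. So (T1) holds.

To prove (T2), take a convex representation and extend the given frame and input to a realized run. The pivots keep their coordinates. The numbers $z_i$ get values $\hat z_i\in(2,6)$, with $\hat z_0=3$ and $\hat z_m=3+2\hat a$. All confining triangles thus lie in $[0,\infty)^2$, and we only consider points of this region.

Fix $i$. The set $K_i$ meets $S_i,L_2,\dots,L_m,E_i$. Choose points $\hat w_1,\dots,\hat w_{m+1}$ in these intersections, and let $\zeta_1,\dots,\zeta_{m+1}$ be their levels. By the confinements,
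\[
\hat z_{i-1}<\zeta_1\qquad\text{and}\qquad\zeta_{m+1}<\hat z_i .
\]

Let $p=p_j(\lambda_{ij})$. The vertex $K_i$ is adjacent to $Q^-$ and to no bar of the cage around $p$. So $p\notin K_i$ by Lemma~\ref{le:sep}. Since $K_i$ meets $Q^-$ and $Q^+$, it contains a point vertically above $p$. The vertical line through $p$ also meets the segment $\hat w_j\hat w_{j+1}\subseteq K_i$. By convexity, $p$ must lie strictly below this segment. It then also lies strictly below the segment from $v_j(\zeta_j)$ to $v_{j+1}(\zeta_{j+1})$. Lemma~\ref{le:pivot} gives $f_{\lambda_{ij}}(\zeta_j)<\zeta_{j+1}$.

As the maps $f_\lambda$ are increasing, we can chain these inequalities over all $j$ and then over all $i$. With~\eqref{eq:phi} we obtain
\[
3+2\hat a=\hat z_m>\Phi(3)\ge 3+2a-2\delta ,
\]
that is, $\hat a>a-\delta$.
\end{proof}

Apply Lemma~\ref{le:tests} with $m=\Theta(n)$, so that $\log(1/\delta)=m^2\log(3/2)=\Omega(n^2)$. This matches the upper bound that holds for every class.

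\begin{theorem}\label{th:conv}
For every fixed radius, the hereditary class \CONV{} has local complexity $\Theta(n^2)$.
\end{theorem}

\end{document}
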